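# A short proof of the critical-mass theorem for a two-dimensional chemotaxis–haptotaxis system

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Mao and T. Xiang showed that $8\pi/\chi$ is the critical mass for radial solutions of a chemotaxis–haptotaxis system with tissue remodeling in a disk. We give a short proof of all three of their theorems: global existence and boundedness, exponential convergence, and finite-time blow-up. The main new step is an elementary inequality for subcritical radial pairs, $\|\nabla v\|_\infty^2+|E|\le CD$, where $E$ is the relative free energy and $D$ is its dissipation. We also improve the lifespan bound for data concentrated at scale $\varepsilon$ from $C[\ln(1/\varepsilon)]^{-1/3}$ to $C_\alpha\varepsilon^\alpha$ for every $\alpha<2$.

## 1. Introduction

### 1.1 The theorem

Let $\Omega=B_R(0)\subset\mathbb R^2$ and $\chi,\xi,\eta\ge0$. Consider

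$$
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w),\\
v_t=\Delta v-v+u,\\
w_t=-vw+\eta w(1-w)
\end{cases}
\tag{1}
$$

in $\Omega$, with homogeneous Neumann conditions. For a fixed $\vartheta\in(0,1)$, assume that

$$
u_0,v_0,w_0\in C^{2+\vartheta}(\overline\Omega)\ \text{ are radial and nonnegative, have zero normal derivative, and }u_0\not\equiv0. \tag{2}
$$

Write $r=|x|$, $m=\int_\Omega u_0$ and $\mu=m/|\Omega|$. Let $T$ be the maximal existence time, and put

$$
\mathcal N(t)=\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}+\|w(t)\|_{W^{1,\infty}}.
$$

With $I_n,K_n$ the modified Bessel functions, define

$$
H=K_0+\frac{K_1(R)}{I_1(R)}I_0,\qquad
\eta^0=\frac m{2\pi}\inf_{r\in(0,R)\cap\operatorname{supp}w_0}\min\Big\{H(r),\frac{I_0(r)}{RI_1(R)}\Big\}.
$$

If $w_0\equiv0$, then $\eta^0=\infty$.

The blow-up data are those of [MX]. Fix a radial $0\le\zeta\in C_c^\infty(B_1)$ with $\int\zeta=1$. For $\chi>0$ and $0<\varepsilon<\min\{R/2,1,\sqrt{m\chi}\}$, let

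$$
u_\varepsilon=\Big(m-\frac{\varepsilon^2}\chi\Big)\varepsilon^{-2}\zeta\Big(\frac x\varepsilon\Big)+\frac{\varepsilon^2}{\chi|\Omega|},\qquad
-\Delta v_\varepsilon+v_\varepsilon=u_\varepsilon,\quad \partial_\nu v_\varepsilon=0 .
$$

Both functions are smooth, radial and strictly positive. Both have integral $m$ and satisfy the Neumann condition.

**Theorem.**

**(a)** *Assume (2) and $\chi m<8\pi$. For every $\eta\ge0$, problem (1) has a unique global classical solution. It satisfies $u,v>0$ and $w\ge0$ for $t>0$, and $\mathcal N$ is locally bounded on $[0,\infty)$.*

**(b)** *If in addition $\eta<\eta^0$, then $\mathcal N$ is bounded, and there are $C,\sigma>0$ such that, for all $t\ge0$,*

$$
\|u(t)-\mu\|_\infty+\|v(t)-\mu\|_{W^{1,\infty}}\le Ce^{-\sigma t},\qquad
\|w(t)\|_{W^{1,\infty}}\le Ce^{-(\mu-\eta)t}.
$$

*The rate $\mu-\eta$ is exact whenever $w_0\not\equiv0$. The only equilibrium satisfying these hypotheses is $(\mu,\mu,0)$.*

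**(c)** *Let $\chi m>8\pi$, $B>0$ and $1\le\alpha<2$. There are $C,\varepsilon_0>0$ with the following property. For every $\varepsilon<\varepsilon_0$ and every $w_0$ as in (2) with $w_0(0)=0$ and $\|\nabla w_0\|_\infty\le B$, the solution with data $(u_\varepsilon,v_\varepsilon,w_0)$ satisfies*

$$
T\le C\varepsilon^\alpha,\qquad \limsup_{t\uparrow T}\|u(t)\|_\infty=\infty .
$$

Parts (a) and (b) give [MX, Theorems 1.1 and 1.3]. Since $\varepsilon^\alpha\le[\ln(1/\varepsilon)]^{-1/3}$, part (c) gives $T\le C[\ln(1/\varepsilon)]^{-1/3}<T_0$ for any prescribed $T_0$ and all small $\varepsilon$, uniformly in $w_0$. This is [MX, Theorem 1.5].

### 1.2 Previous results

For $w\equiv0$, radial boundedness below $8\pi/\chi$ is due to Nagai, Senba and Yoshida [NSY]. Convergence to the constant state is due to Wang, Wang and Yang [WWY], who proved uniqueness of the steady state by an isoperimetric argument.

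Finite-time blow-up for $w\equiv0$ goes back to Herrero and Velázquez [HV]. Winkler [W2] obtained blow-up in higher dimensions from an energy–dissipation inequality, and Mizoguchi and Winkler [MW] did so in the disk. The simplest proof of such an inequality known to me is that of X. Mao, Liu and Li [MLL, Proposition 1.1]. They bound the negative energy by $C(1+\ln(1+D))$.

For (1), Jin and Xiang [JX] proved global existence for $\chi m<4\pi$ in planar domains, and boundedness for small $\eta$. The theorem above, with the logarithmic lifespan bound, is due to B. Mao and Xiang [MX]. I know of no other proof of it.

### 1.3 What is new

The main new result is Proposition 3: if $\chi m<8\pi$, then $\|\nabla v\|_\infty^2+|E|\le CD$. There is no additive constant on the right. Integrability of $D$ therefore puts the drift in $L^2_tL^\infty_x$, which gives boundedness, and the same inequality gives the exponential rate.

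| Step | In [MX] | Here |
|---|---|---|
| Lower bounds for the energy | Trudinger–Moser below $8\pi/\chi$; weighted entropy and Pohozaev-type estimates above | One estimate for all masses |
| Boundedness | Logarithmic Gagliardo–Nirenberg; coupled $L^2$, $L^4$, $L^6$ estimates for three equations | Gronwall's lemma and $\frac d{dt}\int u^4\le3\lVert b\rVert_\infty^2\int u^4$ |
| Convergence | Hölder estimates, compactness, the uniqueness theorem of [WWY], a spectral gap, interpolation | One linear differential inequality |
| Initial energy | Green function expansion; entropy splitting | One radial integration |

Several ingredients are borrowed, and all of these are proved below.

- Lemma 1 rests on a mass identity used in [MX] and in [MLL], where the argument is credited to [MW].
- Proposition 2 is a variant of the inequality of [MLL] and uses their pointwise entropy inequality. They apply it to a core of mass $8\pi$ and estimate the exterior separately. We apply it once on the whole disk, which removes the truncation and gives the coefficient needed for every $\alpha<2$.
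- The two bounds on $\int_0^tv$, in Sections 5 and 6, follow ideas of [MX].

The square completed in Proposition 3 is an instance of the classical Jacobi–Picone device. Hardy-type inequalities were used for exponential convergence in a parabolic–elliptic model by Montaru [Mo]. A bound of the form $\int u^2\le C(1+D)$ appears, for a different system, in [DWZ].

## 2. Standard facts

Besides textbook identities for Bessel functions, we use the following. Unmarked integrals are over $\Omega$.

**Local theory** [JX, Lemma 2.1]. Under (2) there is a unique maximal classical solution, with components in $C^0(\overline\Omega\times[0,T))\cap C^{2,1}(\overline\Omega\times(0,T))$. It is radial, $w\ge0$, and $u,v>0$ on $\overline\Omega$ for $t>0$. If $T<\infty$, then $\mathcal N$ is unbounded as $t\uparrow T$. Integrating the first equation gives $\int u(t)=m$.

**Elliptic estimates.** The Neumann resolvent $\mathcal G=(1-\Delta)^{-1}$ is bounded from $L^2$ to $W^{2,2}\subset L^\infty$. By duality it is bounded from $L^1$ to $L^2$. The Sobolev–Poincaré inequality is $\|g-\bar g\|_2\le C_P\|\nabla g\|_1$, where $\bar g$ is the mean of $g$.

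For radial $g$, the Cauchy–Schwarz inequality and the identity $rg_r=\int_0^r\rho\,\Delta g\,d\rho$ give

$$
\Big|\int_0^r\rho g\,d\rho\Big|\le\min\{\|g\|_1,\ r\|g\|_2\},\qquad \|\nabla g\|_\infty\le\|\Delta g\|_2. \tag{3}
$$

**The Neumann heat semigroup** [W1, Lemma 1.3]. There is $\lambda\in(0,1]$ such that, for $1\le q\le p\le\infty$ and $d=\frac1q-\frac1p$,

$$
\|e^{t\Delta}(g-\bar g)\|_p\le C(1+t^{-d})e^{-\lambda t}\|g\|_q,\qquad
\|\nabla e^{t\Delta}g\|_p\le C(1+t^{-\frac12-d})e^{-\lambda t}\|g\|_q .
$$

Put $k(t)=(1+t^{-3/4})e^{-\lambda t}$, so that $k\in L^1\cap L^{5/4}(0,\infty)$. The dual of the second estimate with $(q,p)=(1,\frac43)$ is $\|e^{t\Delta}\nabla\cdot F\|_\infty\le Ck(t)\|F\|_4$ for $F\cdot\nu=0$.

Write $b=\chi\nabla v+\xi\nabla w$ for the drift. Duhamel's formula gives, with constants depending on the data but not on $t$,

$$
\|v(t)\|_2\le C, \tag{4}
$$

$$
\|v(t)-\mu\|_{W^{1,\infty}}\le Ce^{-\lambda t}+C\int_0^tk(t-s)\|u(s)-\mu\|_4\,ds, \tag{5}
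$$

$$
\|u(t)-\mu\|_\infty\le Ce^{-\lambda t}+C\int_0^tk(t-s)\|u(s)\|_4\|b(s)\|_\infty\,ds. \tag{6}
$$

In (4) we used $\|u-\mu\|_1\le2m$. In (5) we used $\|\nabla e^{t\Delta}v_0\|_\infty\le\|\Delta v_0\|_2$, which follows from (3). The same formula and (3) show that $v\in C([0,T);C^1(\overline\Omega))$.

## 3. Energy and dissipation of radial pairs

This section involves no time variable. Let $u\in C^1(\overline\Omega)$ and $v\in C^2(\overline\Omega)$ be radial, with

$$
u>0,\qquad v\ge0,\qquad \int u=m,\qquad v_r(R)=0 .
$$

Constants in this section depend only on $\chi,m,R$.

Let $\kappa=\chi$ if $\chi>0$, and $\kappa=1/(C_P^2m)$ if $\chi=0$. Define

$$
j=u_r-\chi uv_r,\qquad h=\Delta v-v+u,
$$

$$
E=\int u\ln\frac u\mu-\chi\int(u-\mu)(v-\mu)+\frac\kappa2\int\big(|\nabla v|^2+(v-\mu)^2\big),\qquad
D=\int\frac{j^2}u+\kappa\int h^2 .
$$

For $\chi>0$ these are the usual Keller–Segel energy, up to a constant, and its dissipation. By Cauchy–Schwarz,

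$$
\|j\|_1^2\le m\int\frac{j^2}u\le mD,\qquad \|h\|_2^2\le CD. \tag{7}
$$

Finally, put

$$
A=\sqrt{1+D},\qquad M(r)=\int_0^r\rho u\,d\rho\in\Big[0,\frac m{2\pi}\Big],\qquad f(s)=2s-\frac\chi2s^2 .
$$

**Lemma 1.** *For $0<r\le R$,*

$$
-r\|h\|_2\le rv_r+M\le CAr, \tag{8}
$$

$$
|rM_r-f(M)|\le CAr. \tag{9}
$$

*Proof.* Integrating $\Delta v+u=v+h$ gives

$$
rv_r+M=\int_0^r\rho\,(v+h)\,d\rho. \tag{10}
$$

Since $v=\mathcal G(u-h)$, we have $\|v\|_2\le CA$. So (8) follows from (3) and $v\ge0$.

Since $M_r=ru$, direct differentiation gives

$$
\big(rM_r-f(M)\big)_r=r^2j+\chi ru\,(rv_r+M).
$$

Integrating from $0$ and using (7) and (8) gives (9). ∎

Write $f_\pm=\max\{\pm f,0\}$, and set

$$
\Lambda=2\pi f_-\Big(\frac m{2\pi}\Big)=\frac{m(\chi m-8\pi)_+}{4\pi}.
$$

**Proposition 2.** *For every $\delta\in(0,1]$,*

$$
E\ge-(1+\delta)\Lambda\ln A-C_\delta .
$$

*In particular, $E\ge-C$ if $\chi m\le8\pi$.*

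*Proof.* The function $N=M-\mu r^2/2$ vanishes at $0$ and $R$. It satisfies $N_r=r(u-\mu)$ and $N^2\le M^2+\mu^2r^4/4$. Hence

$$
\frac12\int|\nabla v|^2-\int(u-\mu)(v-\mu)=\pi\int_0^R\big[(rv_r+N)^2-N^2\big]\frac{dr}r\ge-\pi\int_0^RM^2\frac{dr}r-C .
$$

Put $p=r^2u=rM_r$. Writing $\ln u=\ln p-2\ln r$ and integrating by parts,

$$
\int u\ln u=2\pi\int_0^R(p\ln p+2M)\frac{dr}r-2m\ln R .
$$

Since $\kappa\ge\chi$, these two relations give

$$
E\ge2\pi\int_0^R\big(p\ln p+f(M)\big)\frac{dr}r-C .
$$

Apply the inequality $p\ln p\ge p\ln q-q$ with $q=f_+(M)+\delta f_-(M)$. Here $q\ge\delta|f(M)|$, and $q$ vanishes for at most one $r>0$. We get

$$
p\ln p+f(M)\ge p\ln\big(\delta|f(M)|\big)-(1+\delta)f_-(M).
$$

Because $p\,dr/r=dM$, the first term on the right integrates to the finite constant $\int_0^{m/2\pi}\ln(\delta|f(s)|)\,ds$.

For the second term we have two bounds. First, $2\pi f_-(M)\le\Lambda$, because $f_-$ is nondecreasing on $[0,\infty)$. Second, $f_-(M)\le CAr$, by (9) and $M_r\ge0$. Splitting the integral at $r=R/A$ gives

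$$
2\pi\int_0^Rf_-(M)\frac{dr}r\le C+\Lambda\ln A . \qquad∎
$$

**Proposition 3.** *If $\chi m<8\pi$, then*

$$
\|\nabla v\|_\infty^2+|E|\le CD .
$$

*Proof.* **Step 1: $\|\nabla v\|_\infty\le CA$.** We have $4-\chi M\ge4-\chi m/2\pi>0$. Put $z=M/(4-\chi M)$. By (9),

$$
\Big(\frac z{r^2}\Big)_r=\frac{4\,(rM_r-f(M))}{r^3(4-\chi M)^2}\ge-\frac{CA}{r^2}.
$$

Integrating from $r$ to $R$ gives $z/r^2\le C+CA/r$. Thus $M\le4z\le CAr$, and (8) gives $|v_r|\le CA$.

**Step 2: $\|\nabla v\|_\infty\le C\sqrt D$.** For $D\ge1$ this is Step 1. So assume $D\le1$, in which case Step 1 gives $\|\nabla v\|_\infty\le C$.

Fix $\theta$ with $\chi m/8\pi<\theta<1$, and put

$$
\psi=4\theta-\chi M,\qquad \omega=-\frac{\psi_r}\psi=\frac{\chi ru}\psi .
$$

Then $0<4\theta-\chi m/2\pi\le\psi\le\theta(4-\chi M)$, and

$$
(r\omega)_r+2\omega-r\omega^2=\chi r\,\frac{4u+ru_r}\psi .
$$

The function $\phi=v_r$ vanishes at $0$ and $R$, and $\Delta v=\phi_r+\phi/r$. Hence $\int_0^R(\phi_r-\phi/r)^2r\,dr=\int_0^R(\Delta v)^2r\,dr$. Expanding the following square and integrating the term $r\omega(\phi^2)_r$ by parts, we obtain

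$$
0\le\int_0^R\Big(\phi_r-\frac\phi r+\omega\phi\Big)^2r\,dr
=\int_0^R\Big[(\Delta v)^2-\chi\frac{4u+ru_r}\psi\,v_r^2\Big]r\,dr. \tag{11}
$$

By the lower bound in (8),

$$
4u+ru_r=u(4+\chi rv_r)+rj\ \ge\ u(4-\chi M)-R\big(\chi u\|h\|_2+|j|\big).
$$

The first term on the right is at least $u\psi/\theta$. By (7), the subtracted term has $L^1$ norm at most $C\sqrt D$. So (11) yields

$$
\chi\int uv_r^2\le\theta\|\Delta v\|_2^2+C\sqrt D\,\|\nabla v\|_\infty^2. \tag{12}
$$

Now multiply $\Delta v=v-u+h$ by $\Delta v$, integrate by parts, and insert $u_r=\chi uv_r+j$:

$$
\|\Delta v\|_2^2+\|\nabla v\|_2^2=\chi\int uv_r^2+\int jv_r+\int h\,\Delta v\ \le\ \theta\|\Delta v\|_2^2+C\sqrt D\,\|\Delta v\|_2 .
$$

The inequality uses (12), (7) and $\|\nabla v\|_\infty\le\min\{C,\|\Delta v\|_2\}$. Since $\theta<1$, we conclude that $\|\nabla v\|_\infty\le\|\Delta v\|_2\le C\sqrt D$.

**Step 3: the energy.** By Step 2 and (7),

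$$
\|u-\mu\|_2\le C_P\|u_r\|_1\le C_P\big(\|j\|_1+\chi m\|\nabla v\|_\infty\big)\le C\sqrt D .
$$

Since $v-\mu=\mathcal G(u-\mu-h)$, also $\|v-\mu\|_2\le C\sqrt D$. Finally,

$$
0\le\int u\ln\frac u\mu\le\int u\Big(\frac u\mu-1\Big)=\frac1\mu\|u-\mu\|_2^2 .
$$

So every term of $E$ is at most $CD$ in absolute value. ∎

Taking $D=0$ shows that subcritical radial Keller–Segel steady states are constant. This case of the theorem of [WWY] is therefore a consequence of the proof, not an input.

## 4. Estimates along solutions

Now let $(u,v,w)$ solve (1). Section 3 applies at every $t\in(0,T)$, with $h=v_t$. The energy $E(t)$ is continuous on $[0,T)$. Put

$$
S=\int_0^tv\,ds,\qquad P=e^{\eta t-S},\qquad Q=1+\eta w_0\int_0^tP\,ds .
$$

**Lemma 4.** *For $0<t<T$,*

$$
E'+\tfrac14D\le\xi^2m\|\nabla w\|_\infty^2, \tag{13}
$$

$$
\frac d{dt}\int u^4\le3\|b\|_\infty^2\int u^4, \tag{14}
$$

$$
w=\frac{w_0P}Q\le w_0P,\qquad |w_r|\le P\Big(|w_0'|+2w_0\sup_{s\le t}|S_r(r,s)|\Big). \tag{15}
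$$

*Proof.* Using $\int u_t=0$ and $-\Delta v+v-\mu=u-\mu-h$, we compute

$$
\begin{aligned}
E'&=\int u_t(\ln u-\chi v)-\kappa\int h^2+(\kappa-\chi)\int(u-\mu)h\\
&=-D+\xi\int jw_r+(\kappa-\chi)\int(u-\mu)h .
\end{aligned}
$$

By (7), $\xi\int jw_r\le D/4+\xi^2m\|\nabla w\|_\infty^2$. The last term vanishes if $\chi>0$. If $\chi=0$, then $j=u_r$, and $\kappa\|u-\mu\|_2^2\le\int j^2/u$ by the choice of $\kappa$. The last term is then at most $D/2$. This proves (13).

For (14), Young's inequality gives

$$
\frac d{dt}\int u^4=-12\int u^2|\nabla u|^2+12\int u^3\,b\cdot\nabla u\le3\int|b|^2u^4 .
$$

Solving the Bernoulli equation for $w$ gives $w=w_0P/Q$. Differentiating,

$$
w_r=\frac{w_0'P}{Q^2}-wS_r+w\,\frac{\eta w_0}Q\int_0^tPS_r\,ds .
$$

Since $Q\ge1$ and $\eta w_0\int_0^tP\,ds\le Q$, this gives (15). ∎

## 5. Subcritical mass: proof of (a) and (b)

Let $\chi m<8\pi$. Constants may now depend on the data, but not on $t$. Put $\gamma=\eta^0-\eta$, which may have either sign. If $w_0\equiv0$, then $w\equiv0$; in that case put $\gamma=1$, so that (16) below is trivial.

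**Step 1: the tissue.** The functions $I_0,K_0$ are positive solutions of $(ry')'=ry$. They satisfy [Wa]

$$
I_0(0)=1,\qquad I_0'=I_1>0,\qquad K_0'=-K_1<0,\qquad r(I_0K_1+I_1K_0)=1 .
$$

Thus $H'(R)=0$ and $H(R)=1/(RI_1(R))$. Since $(rH')'=rH>0$, the function $H$ decreases on $(0,R)$. Variation of constants gives, for $0<r<R$,

$$
\mathcal Gu(r)=H(r)\int_0^r\rho I_0u\,d\rho+I_0(r)\int_r^R\rho Hu\,d\rho>\frac m{2\pi}\min\{H(r),\,I_0(r)H(R)\}.
$$

So $\mathcal Gu\ge\eta^0$ on $\operatorname{supp}w_0$. Applied to the constant function $\mu$, the same inequality shows that $\eta^0<\mu$.

Integrate $v=\mathcal G(u-v_t)$ in time and use (4):

$$
S=\int_0^t\mathcal Gu\,ds+\mathcal G\big(v_0-v(t)\big)\ge\eta^0t-C\qquad\text{on }\operatorname{supp}w_0 .
$$

Off this support, $w_0=w_0'=0$. Hence (15) gives

$$
\|w(t)\|_{W^{1,\infty}}\le Ce^{-\gamma t}\Big(1+\int_0^t\|\nabla v\|_\infty\,ds\Big). \tag{16}
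$$

**Step 2: global existence and boundedness.** Suppose that $T<\infty$ or $\gamma>0$. In either case $a(t)=(1+t)e^{-2\gamma t}$ is bounded and integrable on $(0,T)$.

Let $X(t)=1+\int_0^tD\,ds$, which is finite for $t<T$ by (13) and (16). By (16), Proposition 3 and Cauchy–Schwarz,

$$
\|w(t)\|_{W^{1,\infty}}^2\le Ca(t)X(t). \tag{17}
$$

Integrate (13) and use $E\ge-C$ from Proposition 2:

$$
X(t)\le C+C\int_0^taX\,ds .
$$

By Gronwall's lemma, $X$ is bounded on $(0,T)$. Then (17) and Proposition 3 show that $w$ is bounded in $W^{1,\infty}$ and that

$$
\int_0^T\|b\|_\infty^2\,dt<\infty .
$$

Now (14) bounds $\|u\|_4$. Next, (5) bounds $\|v\|_{W^{1,\infty}}$, and hence $\|b\|_\infty$. Finally, (6) bounds $\|u\|_\infty$.

So $\mathcal N$ is bounded on $(0,T)$. This excludes $T<\infty$, and it gives the uniform bound when $\gamma>0$. Local boundedness of $\mathcal N$ for arbitrary $\eta$ follows from the continuity of $u$, (5) and (15). This proves (a) and the first assertion of (b).

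**Step 3: exponential convergence.** Let $\gamma>0$. By (17), $\|\nabla w\|_\infty^2\le Ce^{-\gamma t}$. Put $Y(t)=\int_t^\infty D\,ds$, which is finite by Step 2.

Since $|E|\le CD$ and $D$ is integrable, $E(t_n)\to0$ along some sequence $t_n\to\infty$. Integrating (13) over $(t,t_n)$ and letting $n\to\infty$ gives

$$
\tfrac14Y(t)\le E(t)+Ce^{-\gamma t}\le-CY'(t)+Ce^{-\gamma t}.
$$

So $Y$ decays exponentially. Since $b$ is bounded and $\|b\|_\infty^2\le C(D+e^{-\gamma t})$, there is $c>0$ with $\int_t^\infty\|b\|_\infty^5\,ds\le Ce^{-ct}$.

Split the integral in (6) at $t/2$ and apply Hölder's inequality:

$$
\|u(t)-\mu\|_\infty\le Ce^{-\lambda t}+C\int_{t/2}^\infty k\,ds+C\|k\|_{L^{5/4}}\Big(\int_{t/2}^\infty\|b\|_\infty^5\,ds\Big)^{1/5}\le Ce^{-\sigma t}
$$

for some $\sigma\in(0,\lambda)$. Then (5) gives $\|v(t)-\mu\|_{W^{1,\infty}}\le Ce^{-\sigma t}$.

Integrating this in time gives $|S-\mu t|+|S_r|\le C$. So $P$ lies between two positive multiples of $e^{-(\mu-\eta)t}$, and (15) gives the stated decay of $w$.

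If $w_0\not\equiv0$, then $\eta<\eta^0<\mu$, so $Q$ is bounded. Hence $w\ge c\,w_0e^{-(\mu-\eta)t}$, and the rate is exact. Finally, an equilibrium satisfying the hypotheses equals its own limit $(\mu,\mu,0)$. ∎

## 6. Supercritical mass: proof of (c)

Now $\Lambda=\chi m^2/4\pi-2m>0$. Constants are independent of $\varepsilon$ and $w_0$.

**Step 1: the initial energy.** For the pair $(u_\varepsilon,v_\varepsilon)$ we have $h=0$ and $\|v_\varepsilon\|_2\le Cm$. For $r\ge\varepsilon$ we also have $|M-m/2\pi|\le C\varepsilon^2$. By (10) and (3), $|r\partial_rv_\varepsilon+m/2\pi|\le Cr$ on $[\varepsilon,R]$. Therefore

$$
(r\partial_rv_\varepsilon)^2\ge\Big(\frac m{2\pi}\Big)^2-Cr\qquad(\varepsilon\le r\le R).
$$

Testing the equation for $v_\varepsilon$ by $v_\varepsilon-\mu$ gives

$$
\int(u_\varepsilon-\mu)(v_\varepsilon-\mu)=\int\big(|\nabla v_\varepsilon|^2+(v_\varepsilon-\mu)^2\big).
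$$

Since $u_\varepsilon\le C\varepsilon^{-2}$, it follows that

$$
E(0)\le m\ln\frac{\|u_\varepsilon\|_\infty}\mu-\pi\chi\int_\varepsilon^R(r\partial_rv_\varepsilon)^2\frac{dr}r\le-\Lambda\ln\frac1\varepsilon+C. \tag{18}
$$

**Step 2: the tissue gradient.** Let $t<\min\{1,T\}$. Since $\int v_\varepsilon=m$, integrating the second equation of (1) gives $\int v(t)=m$. Integrating (10) in time,

$$
rS_r=\int_0^r\rho\Big(v(t)-v_\varepsilon+\int_0^t(v-u)\,ds\Big)d\rho .
$$

So $r|S_r|\le4m$ by (3). The hypotheses on $w_0$ give $w_0\le Br$. Hence (15) yields

$$
\|\nabla w(t)\|_\infty\le e^\eta B(1+8m). \tag{19}
$$

**Step 3: blow-up.** By (13) and (19), $E'\le C-A^2/4$ for $0<t<\min\{1,T\}$.

Put $y=e^{\alpha E/\Lambda}$. By (18), $y(0)\le C\varepsilon^\alpha$. Proposition 2 with $\delta=2/\alpha-1$ says that $yA^2\ge c>0$. Therefore

$$
y'=\frac\alpha\Lambda\,yE'\le C_1y-2c_1
$$

with constants $C_1,c_1>0$.

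For small $\varepsilon$ we have $y(0)<c_1/C_1$. Then $y$ stays below $c_1/C_1$, and $y'\le-c_1$. Since $y>0$,

$$
\min\{1,T\}\le y(0)/c_1\le C\varepsilon^\alpha .
$$

For small $\varepsilon$ the right side is less than $1$, so $T\le C\varepsilon^\alpha$.

If $u$ were bounded on $[0,T)$, then (5) and (15) would bound $\mathcal N$, contradicting $T<\infty$. ∎

**Remark (no exponent above 2 is possible).** We have $\|u_\varepsilon\|_4\le C_0\varepsilon^{-3/2}$ and $\|\Delta v_\varepsilon\|_2\le C/\varepsilon$. As long as $t\le\varepsilon^2$ and $\|u\|_4\le2C_0\varepsilon^{-3/2}$, Duhamel's formula and (19) give

$$
\|b\|_\infty\le C\big(1+\|\Delta v_\varepsilon\|_2+t^{1/4}\varepsilon^{-3/2}\big)\le C/\varepsilon .
$$

By (14), the bound on $\|u\|_4$ then persists for $t<\min\{T,c\varepsilon^2\}$. By (5), (15) and (6), it keeps $\mathcal N$ bounded on that interval. Hence $T\ge c\varepsilon^2$.

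## References

[DWZ] L. Du, Y. Wang, Y. Zhang, *On the optimal mass threshold for the two-dimensional Keller–Segel system coupled to the Navier–Stokes equations*, arXiv:2611.09160.

[HV] M. A. Herrero, J. J. L. Velázquez, *A blow-up mechanism for a chemotaxis model*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 24 (1997), 633–683.

[JX] H.-Y. Jin, T. Xiang, *Negligibility of haptotaxis effect in a chemotaxis–haptotaxis model*, Math. Models Methods Appl. Sci. 31 (2021); arXiv:2009.10423.

[MLL] X. Mao, M. Liu, Y. Li, *Logarithmic energy–dissipation estimates for radial chemotaxis systems in critical dimensions*, arXiv:2611.37285.

[Mo] A. Montaru, *Exponential speed of uniform convergence of the cell density toward equilibrium for subcritical mass in a Patlak–Keller–Segel model*, arXiv:1406.0104.

[MW] N. Mizoguchi, M. Winkler, *Blow-up in the two-dimensional parabolic Keller–Segel system*, preprint (2014); cited as described in [MLL].

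[MX] B. Mao, T. Xiang, *A critical-mass phenomenon in a 2D chemotaxis-haptotaxis system*, arXiv:2611.41518.

[NSY] T. Nagai, T. Senba, K. Yoshida, *Application of the Trudinger–Moser inequality to a parabolic system of chemotaxis*, Funkcial. Ekvac. 40 (1997), 411–433.

[Wa] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.

[W1] M. Winkler, *Aggregation vs. global diffusive behavior in the higher-dimensional Keller–Segel model*, J. Differential Equations 248 (2010), 2889–2905.

[W2] M. Winkler, *Finite-time blow-up in the higher-dimensional parabolic–parabolic Keller–Segel system*, J. Math. Pures Appl. 100 (2013), 748–767.

[WWY] J. Wang, Z.-A. Wang, W. Yang, *Uniqueness and convergence on equilibria of the Keller–Segel system with subcritical mass*, Comm. Partial Differential Equations 44 (2019); arXiv:1804.03319.
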